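# A closed permutation group with no maximal-closed overgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson and Neumann asked in 1990 whether every proper closed subgroup of $\mathrm{Sym}(\mathbb N)$ is contained in a maximal-closed subgroup. We show that the answer is no, on every infinite set. The counterexamples are the automorphism groups of the Steiner systems associated with Hrushovski's non-collapsed construction.

## 1. Introduction

Let $\Omega$ be an infinite set, and give $\mathrm{Sym}(\Omega)$ the topology of pointwise convergence. A subgroup is *maximal-closed* if it is maximal among the proper closed subgroups.

> **Question** (Macpherson–Neumann [MN, Question 7.7]). Is every proper closed subgroup of $\mathrm{Sym}(\mathbb N)$ contained in a maximal-closed subgroup?

The question was repeated by Bodirsky and Macpherson [BM, Question 5.9] and is recorded as open by Agarwal and Kompatscher [AK]. I know of no subsequent solution. Zorn's lemma does not settle it, because a chain of proper closed subgroups can have dense union.

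**Previous results.** Macpherson and Praeger [MP] proved that every proper closed subgroup of $\mathrm{Sym}(\mathbb N)$ lies in a maximal subgroup, which need not be closed. Baumgartner, Shelah and Thomas [BST] proved it consistent that some subgroup lies in no maximal subgroup. Many maximal-closed subgroups are known: there are non-oligomorphic ones [BM, BR], countable ones [BR, KS], and $2^{\aleph_0}$ pairwise non-isomorphic ones [AK].

Hasson and Mermelstein found proper reducts of Hrushovski's construction [HM1], including reducts whose geometry has higher arity [HM2]. These results produce particular overgroups of its automorphism group. A counterexample to the question requires control of all overgroups.

**New results.**

**Theorem 1.1.** *For every infinite set $\Omega$ there are closed subgroups $G_2,G_3,\dots$ of $\mathrm{Sym}(\Omega)$ such that, for each $t\ge2$:*

*(a) $G_t$ is $t$-transitive but not $(t+1)$-transitive.*

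*(b) If $G_t\le H\le \mathrm{Sym}(\Omega)$ and $H$ is $s$-transitive but not $(s+1)$-transitive, then $H$ is contained in a conjugate of $G_s$.*

*(c) $G_t$ is contained in a conjugate of $G_{t+1}$.*

**Corollary 1.2.** *No $G_t$ is contained in a maximal-closed subgroup of $\mathrm{Sym}(\Omega)$.*

*Proof.* Let $H\ge G_t$ be proper and closed. Highly transitive groups are dense, so $H$ is $s$-transitive but not $(s+1)$-transitive for some $s\ge t$. By (b) and (c), $H$ lies in a conjugate of $G_{s+1}$. By (a), that conjugate is a proper closed subgroup strictly larger than $H$. ∎

The group $G_2$ is the automorphism group of a single ternary relation. So, in the language of [BM], there is a non-trivial countable ternary structure all of whose non-trivial group-reducts have proper non-trivial group-reducts.

**Method and credit.** The key idea comes from [HM1]. To identify a reduct of Hrushovski's structure, one uses a predimension that counts cliques. One bounds it below by the original dimension, and then realises extensions of the reduct by "outsourcing" new relations to fresh witnesses. We apply this to an arbitrary overgroup, for which no defining formula is available.

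The group $G_t$ is the automorphism group of a Steiner system $\mathbb S_t$. In the countable case, this system and its description as a generic structure are due to Mermelstein [Me]. We reprove what we need from [Me] in Sections 2 and 3, for all cardinalities. Studying overgroups through Jordan sets follows [BM, KS], though we do not use the classification of Jordan groups. The orientations in Lemma 5.2 are an idea of Evans [Ev].

Throughout, $\kappa=|\Omega|$, and *small* means of cardinality less than $\kappa$. We write $H_A$ for the pointwise stabiliser of $A$ in $H$, and $n^+=\max(n,0)$.

## 2. Clique predimensions

Let $s\ge2$. An *$s$-system* is a set $P$ with a collection of subsets, called *cliques*, each having more than $s$ points, such that for every finite $X\subseteq P$,
$$\delta(X):=|X|-\sum_{C\text{ a clique}}(|C\cap X|-s)^+\ \ge\ \min(|X|,s).$$
Distinct cliques then share at most $s$ points. A subset of $P$ carries the induced system, whose cliques are the traces with more than $s$ points. Embeddings are isomorphisms onto induced systems.

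We use two classes of systems, both closed under taking subsets.

* A system is a *hypergraph* if all its cliques have $s+1$ points. They are then called *edges*.
* A system is *geometric* if distinct cliques share fewer than $s$ points, and $\delta(X)>s$ whenever $|X|>s$ and $X$ lies in no clique.

A geometric system is determined by which $(s+1)$-sets lie in cliques.

The function $\delta$ is submodular, because $n\mapsto(n-s)^+$ is convex. As in [Hr],
$$d(X)=\min\{\delta(X'):X\subseteq X'\subseteq P,\ X'\text{ finite}\}$$
is the rank function of a finitary matroid. We denote its closure by $\mathrm{cl}$ and call its closed sets *flats*. A subset $A$ is *strong*, written $A\le P$, if $\delta(X)\ge\delta(X\cap A)$ for all finite $X$. We use the following standard consequences of these definitions and submodularity.

* A finite set $A$ is strong if and only if $\delta(A)=d(A)$. Every finite $X$ has a *hull*, meaning a finite strong $D\supseteq X$ with $\delta(D)=d(X)$.
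* The relation $\le$ is transitive. Finite intersections and directed unions of strong sets are strong. Ranks computed in a strong subset agree with ranks in $P$.
* The finite independent sets are the finite strong sets whose induced system has no cliques. Sets of at most $s$ points are independent, and cliques have rank $s$.
* Flats are strong. Indeed, if $F$ is a flat and $D$ is a hull of $X\cap F$, then $D\subseteq F$, so $\delta(X)-\delta(X\cap F)\ge\delta(X\cup D)-\delta(D)\ge0$.

We add subscripts when several systems are in use. For an $s$-system $P$, let $\widehat P$ be the set $P$ whose cliques are the flats of rank $s$ with more than $s$ points.

**Lemma 2.1.** *We have $\delta_{\widehat P}\ge d_P$. Hence $\widehat P$ is a geometric $s$-system and $d_{\widehat P}\ge d_P$.*

*Proof.* Distinct flats of rank $s$ share fewer than $s$ points. Let $A$ be finite, let $D$ be a hull of $A$ in $P$, and let $\mathcal F$ be the finite set of flats $F$ of rank $s$ with $|F\cap A|>s$.

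For $F\in\mathcal F$, the set $F\cap D$ is strong, so $\delta_P(F\cap D)=s$. Only cliques contained in $F$ contribute to this value, and no clique lies in two members of $\mathcal F$. Thus, for $U=A\cup\bigcup_{F\in\mathcal F}(F\cap D)$,
$$d_P(A)\le\delta_P(U)\le |A|+\sum_{F\in\mathcal F}|(F\cap D)\setminus A|-\sum_{F\in\mathcal F}(|F\cap D|-s)=\delta_{\widehat P}(A).\qquad∎$$

Let $\mathcal K$ be either the class of hypergraph $s$-systems or the class of geometric $s$-systems. Call $P\in\mathcal K$ *rich* if it has cardinality $\kappa$, has rank $\kappa$, and satisfies:

**(R)** If $A\le P$ is finite, $A\le B\in\mathcal K$ with $B$ finite and $\delta(B)=\delta(A)$, and $Z\subseteq P$ is small, then some embedding $B\to P$ fixes $A$ pointwise and sends $B\setminus A$ outside $Z$.

**Lemma 2.2.** *If $P,P'$ are rich for the same class, every isomorphism between finite strong subsets extends to an isomorphism $P\to P'$. In particular $P\cong P'$.*

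*Proof.* We use a back-and-forth of length $\kappa$. It suffices to extend an isomorphism $f:A\to A'$ between small strong sets to a given point $a\notin A$, adding finitely many points and keeping both sets strong.

If $a\notin\mathrm{cl}(A)$, then $A\cup\{a\}$ is strong and none of its cliques contains $a$. Send $a$ to any point outside $\mathrm{cl}(A')$.

Otherwise, choose a finite $A_1\subseteq A$ with $a\in\mathrm{cl}(A_1)$, and a hull $B$ of $A_1\cup\{a\}$. Then $A_0=A\cap B$ is strong and $\delta(A_0)=\delta(B)$. By (R), extend $f|_{A_0}$ to an isomorphism $B\to B'\subseteq P'$ with $B'\cap A'=f(A_0)$.

For every finite strong $A_2$ with $A_0\subseteq A_2\subseteq A$,
$$\delta(A_2)\le\delta(A_2\cup B)\le\delta(A_2)+\delta(B)-\delta(A_0)=\delta(A_2).$$
So $A\cup B$ is strong, and the submodular inequality is an equality for each clique separately. This forces a clique of $A\cup B$ that lies in neither $A$ nor $B$ to have at least $s$ points in $A_0$.

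In a hypergraph there are no such cliques. In a geometric system they are obtained by joining a clique of $A$ and a clique of $B$ that share at least $s$ points. The same description applies to $A'\cup B'$, so the union of the two maps is an isomorphism. ∎

Call an extension $A\le B$ of finite geometric $s$-systems *detached* if $\delta(B)=\delta(A)$ and every clique of $B$ not contained in $A$ has fewer than $s$ points in $A$.

**Lemma 2.3.** *Let $P$ be a geometric $s$-system of cardinality and rank $\kappa$, in which any $s$ points lie in a clique of cardinality $\kappa$. If (R) holds for detached extensions, then $P$ is rich.*

*Proof.* We prove (R) by induction on $|B\setminus A|$. If the extension is not detached, some $x\in B\setminus A$ lies in a clique together with $s$ points of $A$. Choose $x'\notin A\cup Z$ in the clique of $P$ through those $s$ points.

Since $A$ is strong, neither $x$ nor $x'$ lies in a second clique having at least $s$ points in $A$. So $x\mapsto x'$ gives an isomorphism $A\cup\{x\}\to A\cup\{x'\}$. Both sets have predimension $\delta(A)$, so they are strong, and induction applies. ∎

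## 3. The groups $G_t$ and outsourcing

Fix $t\ge2$. There is a hypergraph $t$-system $M$ of cardinality $\kappa$ satisfying:

**(Ext)** If $P\le M$ is finite, $P\le D$ for a finite hypergraph $t$-system $D$, and $Z\subseteq M$ is small, then some embedding $D\to M$ with strong image fixes $P$ pointwise and sends $D\setminus P$ outside $Z$.

To construct it, start with $M_0=\emptyset$. Form $M_{n+1}$ by attaching, over every finite $P\le M_n$, $\kappa$ copies of every finite $D\ge P$. The copies are disjoint outside $M_n$, and no further edges are added. For finite $X\subseteq M_{n+1}$ we have $\delta(X)\ge\delta(X\cap M_n)$, and $\delta(X)\ge\delta(X\cap D)$ for each attached copy $D$. In particular $\delta(X)\ge t$ if $X$ contains an edge. So $M_{n+1}$ is a $t$-system in which $M_n$ and all the copies are strong. Put $M=\bigcup_n M_n$.

The isolated points of $M_1$ show that $M$ has rank $\kappa$, so $M$ is a rich hypergraph. Identify its underlying set with $\Omega$. **From now on, $\delta$, $d$, $\mathrm{cl}$, strong sets, flats and independence refer to $M$ unless stated otherwise.**

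By Lemma 2.2, $\mathrm{Aut}(M)$ is transitive on independent tuples of any given finite length. Applying that lemma over a hull of a finite set $A$ also gives:
$$\mathrm{Aut}(M)_A\text{ is transitive on }M\setminus\mathrm{cl}(A).\tag{1}$$

### Witnesses

For $s\ge t$, a *witness of rank $s$* is a finite hypergraph $t$-system $W$ with $\delta_W(W)=s$, together with a set $T$ of $s+1$ points, the *terminals*, any $s$ of which are independent in $W$. For $X\subseteq W$ we then have
$$\delta_W(X)-|X\cap T|\ \ge\ \begin{cases}0&\text{if }T\not\subseteq X,\\-1&\text{if }T\subseteq X.\end{cases}\tag{2}$$

A *realisation* of $W$ is the image of $T$ under an embedding $W\to M$ with strong image. Any two realisations are conjugate under $\mathrm{Aut}(M)$. By (Ext), every independent $s$-set lies in $\kappa$ realisations.

Let $A\le B$ be a detached extension of geometric $s$-systems. For each clique $C\not\subseteq A$ of $B$, choose an $s$-set $b(C)$ with $C\cap A\subseteq b(C)\subseteq C$. Let $\mathcal E$ consist of all the sets $b(C)\cup\{x\}$ with $x\in C\setminus b(C)$. None of them lies in $A$. For $X\subseteq B$ put
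$$\eta(X)=|X\setminus A|-|\{e\in\mathcal E:e\subseteq X\}|.$$
A clique $C$ contributes at most $(|C\cap X|-s)^+$ members of $\mathcal E$ inside $X$, with equality when $X=B$. Therefore
$$\eta(X)\ge\delta_B(X)-\delta_B(X\cap A)\ge0,\qquad\eta(B)=0.\tag{3}$$

The next lemma is our version of the mixed amalgam of [HM1]. It assumes no compatibility between the $s$-system $A$ and the hypergraph $M$.

**Lemma 3.1 (outsourcing).** *Let $A\le B$ be as above, with the underlying set of $A$ contained in $M$. Let $W$ be a witness of rank $s$, and let $Z$ be small. Then $B\setminus A$ can be identified with a subset of $M\setminus(A\cup Z)$ so that:*

*(i) for each $Y\subseteq B$ there is $X$ with $Y\subseteq X\subseteq B$ and $d(Y)\ge d(X\cap A)+\eta(X)$;*

*(ii) every $e\in\mathcal E$ with $d(e)\ge s$ is a realisation of $W$.*

*Proof.* Let $P$ be a hull of $A$ in $M$. Adjoin $B\setminus A$ to $P$ as new points. For each $e\in\mathcal E$, attach a copy $W_e$ of $W$ with terminal set $e$ and all other points new. Call the resulting structure $D$. No edge is introduced twice, since proper subsets of $T$ contain no edges. By (2), for $X\subseteq D$,
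$$\begin{aligned}\delta_D(X)&=|X\cap B|+\big(\delta(X\cap P)-|X\cap A|\big)+\sum_{e\in\mathcal E}\big(\delta_{W_e}(X\cap W_e)-|X\cap e|\big)\\&\ge\delta(X\cap P)+\eta(X\cap B).\end{aligned}\tag{4}$$

We check that $\delta_D(X)\ge t$ whenever $X$ contains an edge.

* If $|X\cap A|\ge t$, then $\delta_D(X)\ge\delta(X\cap P)\ge t$.
* If $|X\cap A|<t\le|X\cap B|$, then $\delta(X\cap P)\ge|X\cap A|=\delta_B(X\cap A)$. So (3) and (4) give $\delta_D(X)\ge\delta_B(X\cap B)\ge t$.
* If $|X\cap B|<t$, all the bracketed terms in (4) are non-negative. The term for the piece containing the edge is at least $t-|X\cap B|$.

Thus $D$ is a $t$-system, and $P\le D$ by (3) and (4). Embed $D$ in $M$ using (Ext). Then (i) follows from (4), applied to a hull of $Y$ in $D$. If $d(e)\ge s$, then $s\le d(e)\le\delta(W_e)\le s$. So $W_e$ is strong and has no extra edges, which proves (ii). ∎

Let $\Sigma$ be a geometric $s$-system on the set $M$. Call a finite set $A$ *well placed* for $\Sigma$ if its subsets of size at most $s$, and its $(s+1)$-subsets lying in no clique of $\Sigma$, are all independent in $M$.

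**Lemma 3.2.** *Suppose that the cliques of $\Sigma$ have rank at most $s$ in $M$, and that some witness of rank $s$ has all its realisations inside cliques of $\Sigma$. Then (R) holds in $\Sigma$ for detached extensions of well placed sets.*

*Proof.* Apply Lemma 3.1. Since $A$ is well placed, $d(X\cap A)\ge\min(\delta_B(X\cap A),s+1)$ for every $X\subseteq B$. By (i) and (3),
$$d(Y)\ge\min(d_B(Y),s+1)\quad\text{for all }Y\subseteq B.$$
So each $e\in\mathcal E$ is a realisation and lies in a clique of $\Sigma$. The members of $\mathcal E$ arising from one clique $C$ share the $s$ points of $b(C)$, so $C$ lies in a clique of $\Sigma$.

Conversely, an $(s+1)$-set lying in no clique of $B$ has rank $s+1$ in $M$, so it lies in no clique of $\Sigma$. Hence $B$ is embedded in $\Sigma$. ∎

Define
$$\mathbb S_t=\widehat M,\qquad G_t=\mathrm{Aut}(\mathbb S_t)\ \ge\ \mathrm{Aut}(M).$$
We call the cliques of $\mathbb S_t$ *lines*.

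**Proposition 3.3.** *The system $\mathbb S_t$ is, up to isomorphism, the unique rich geometric $t$-system. The group $G_t$ is closed and satisfies Theorem 1.1(a). Every bijection between finite subsets of a line extends to an element of $G_t$.*

*Proof.* By Lemma 2.1, $\mathbb S_t$ is geometric of rank $\kappa$. A single edge is a witness of rank $t$, so any $t$ points lie in a line of cardinality $\kappa$. Every finite set is well placed. Lemmas 3.2 and 2.3 give richness, and Lemma 2.2 gives uniqueness.

The group $G_t$ is closed, being the automorphism group of the $(t+1)$-ary relation of lying on a line. It is $t$-transitive because $\mathrm{Aut}(M)$ is. It is not $(t+1)$-transitive because some, but not all, $(t+1)$-sets lie on lines.

A finite subset $X$ of a line has $\delta_{\mathbb S_t}(X)=\min(|X|,t)$, so it is strong in $\mathbb S_t$. Lemma 2.2 gives the last assertion. ∎

## 4. Arbitrary overgroups

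In this section $G_t\le H\le\mathrm{Sym}(\Omega)$, and $H$ is $s$-transitive but not $(s+1)$-transitive. Thus $s\ge t$. We construct an $H$-invariant rich geometric $s$-system.

### An invariant Steiner system

For finite $A$, let $O(A)$ be the $H_A$-orbit containing $M\setminus\mathrm{cl}(A)$. It exists by (1). Put $\langle A\rangle=M\setminus O(A)$. This operator is monotone, and $A\subseteq\langle A\rangle\subseteq\mathrm{cl}(A)$.

**Lemma 4.1.** *For finite $A,C$ and $h\in H$:*

*(i) $\langle hA\rangle=h\langle A\rangle$;*

*(ii) if $C\subseteq\langle A\rangle$, then $\langle C\rangle\subseteq\langle A\rangle$.*

*Proof.* (i) Suppose not. Then $hO(A)$ is an $H_{hA}$-orbit different from $O(hA)$, so it lies in $\mathrm{cl}(hA)$. Thus $U=h(M\setminus\mathrm{cl}(A))$ is infinite and has finite rank. By (1), every $H$-translate of $U$ that is disjoint from a finite set $Z$ lies in a single $H_Z$-orbit.

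Let $Z$ be finite and $a\notin Z$. Choose a basis $(u,\bar u)$ of $U$, and $g\in\mathrm{Aut}(M)$ such that $gu=a$ and $g\bar u$ is independent over $Z\cup\{a\}$. By submodularity, $\mathrm{cl}(gU)\cap\mathrm{cl}(Z\cup\{a\})$ has rank at most 1. Any two points are independent, so this intersection is $\{a\}$.

Hence $gU$ misses $Z$, and it contains both $a$ and points outside $\mathrm{cl}(Z)$. So $a\in O(Z)$. We have shown that $H_Z$ is transitive on $M\setminus Z$ for every finite $Z$. Then $H$ is highly transitive, a contradiction.

(ii) Let $x\in O(A)$, and choose $h\in H_A$ with $hx\notin\mathrm{cl}(A)$. Since $hC\subseteq\langle A\rangle\subseteq\mathrm{cl}(A)$, we have $hx\in O(hC)$. By (i), $x\in O(C)$. ∎

Call a finite set *free* if some $H$-translate of it is independent. For free $I$ and $x\notin I$, Lemma 4.1(i) shows that $I\cup\{x\}$ is free exactly when $x\notin\langle I\rangle$. By the choice of $s$, all sets of at most $s$ points are free and some $(s+1)$-set is not.

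Call the sets $\langle S\rangle$ with $|S|=s$ *blocks*. The group $H$ permutes them transitively, so each has more than $s$ points.

Suppose $x\in\langle S\rangle\setminus S$ and $y\in S$, and put $S'=(S\setminus\{y\})\cup\{x\}$. Since $S\cup\{x\}$ is not free, $y\in\langle S'\rangle$. Lemma 4.1(ii) gives $\langle S'\rangle=\langle S\rangle$. Repeating this exchange shows that any $s$ points lie in exactly one block.

Now take $S$ inside a line $L$. Then $S\subsetneq\langle S\rangle\subseteq\mathrm{cl}(S)=L$. By Proposition 3.3, $(G_t)_S$ is transitive on $L\setminus S$, so $\langle S\rangle=L$. Thus every block is an $H$-translate of $L$ and has cardinality $\kappa$. Using Proposition 3.3 again:

**(Hom)** Any two finite sets of the same size, each contained in a block, are $H$-translates of one another.

Call a finite set $A$ *faithful* if $A\subseteq\langle I\rangle$ for some independent $I\subseteq A$. We call such an $I$ a *base* of $A$.

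**Lemma 4.2.** *(i) If $A$ is finite and $A_0\subseteq A$ is faithful with base $I_0$, then for some $h\in H_{A_0}$ the set $hA$ is faithful with a base containing $I_0$. In particular, every finite set has a faithful translate.*

*(ii) If $A$ is faithful, then $d(hA)\le d(A)$ for all $h\in H$, and every free subset of $A$ is independent.*

*Proof.* (i) It suffices to treat $A=A_0\cup\{x\}$. If $x\in\langle I_0\rangle$, take $h=1$. Otherwise $x\notin\langle A_0\rangle$ by Lemma 4.1(ii). Choose $h\in H_{A_0}$ with $hx\notin\mathrm{cl}(A_0)$, and use the base $I_0\cup\{hx\}$.

(ii) If $I$ is a base of $A$, then $hA\subseteq\langle hI\rangle\subseteq\mathrm{cl}(hI)$. So $d(hA)\le|I|=d(A)$.

Let $J\subseteq A$ be free. Move $J$ to an independent set and apply (i). This gives $h\in H$ such that $hA$ has a base $I'\supseteq hJ$. Then $|I'|=d(hA)\le d(A)$, while $A\subseteq\langle h^{-1}I'\rangle\subseteq\mathrm{cl}(h^{-1}I')$. So $h^{-1}I'$ is independent, and it contains $J$. ∎

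Take an independent $s$-set $S$ and a point $x\in\langle S\rangle\setminus S$. The set $T=S\cup\{x\}$ is faithful of rank $s$, so all its $s$-subsets are independent. Fix a hull $W$ of $T$. Then $W$, with terminals $T$, is a witness of rank $s$. Since $H\ge\mathrm{Aut}(M)$, every realisation of $W$ lies in a block.

### The predimension inequality

Different blocks might owe their dependence to the same edges of $M$. We overcome this by moving a subset of one block to a position where its dependence passes through long chains of witnesses.

**Lemma 4.3.** *For $n>s$ and $m\ge0$, there is a faithful $n$-set $C$, contained in a block, with the following property. Given at most $m$ flats $V_i$ of rank less than $s$, let $\delta'$ be the predimension counting only the edges contained in some $V_i$. Then $\delta'(X)\ge n$ for every finite $X\supseteq C$.*

*Proof.* Put $\ell=ms+1$, and fix an independent $s$-set $S=S^-\cup\{x_0\}$ with $|S^-|=s-1$. Starting from $S$, we build a finite strong set $Q$ by adding $n-s$ chains. Each chain consists of $\ell$ strong copies of $W$, called links. The $j$-th link of a chain has terminals $S^-\cup\{x_{j-1},x_j\}$, and meets everything constructed earlier exactly in $S^-\cup\{x_{j-1}\}$. The points $x_1,\dots,x_\ell$ are new for each chain.

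To justify the construction, note that all terminals lie in $\langle S\rangle$. So the terminals constructed at any stage form a faithful set, and any $s$ of them are independent. Hence (Ext) supplies the next link. By submodularity, adding the link does not increase the predimension of the strong set built so far. So the enlarged set is strong, and its only new edges are those of the link.

Let $C$ consist of $S$ and the last point $x_\ell$ of each chain. It is a faithful $n$-subset of $\langle S\rangle$.

Now let the flats $V_i$ be given. Let $T^*$ be the set of all terminals, and write $(W_\lambda,T_\lambda)$ for the links. For $C\subseteq X\subseteq Q$,
$$\delta'(X)=|X\cap T^*|+\sum_\lambda\big(\delta'(X\cap W_\lambda)-|X\cap T_\lambda|\big).$$
Since $\delta'\ge\delta$, (2) shows that each summand is at least $-1$, and is negative only if $T_\lambda\subseteq X$.

Each $V_i$ contains fewer than $s$ terminals. So each chain has a point $x_j$, with $1\le j\le\ell$, that lies in no $V_i$ and hence in no edge counted by $\delta'$. Removing $x_j$ from $X$ does not change the summand of the $j$-th link. That summand is therefore non-negative.

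In this chain, charge a negative summand at link $k<j$ to $x_k$, and one at link $k>j$ to $x_{k-1}$. The charged points are distinct members of $(X\cap T^*)\setminus C$. Hence $\delta'(X)\ge|C|=n$.

Finally, for arbitrary finite $X\supseteq C$,
$$\delta'(X)-\delta'(X\cap Q)\ge\delta(X)-\delta(X\cap Q)\ge0.\qquad∎$$

**Proposition 4.4.** *Let $A$ be finite. Let $C_1,\dots,C_m\subseteq A$ each have more than $s$ points, and suppose that they lie in pairwise distinct blocks. Then*
$$d(A)\le|A|-\sum_{i=1}^m(|C_i|-s).$$

*Proof.* We use induction on $m$, the case $m=0$ being trivial. The hypothesis is $H$-invariant. By (Hom), we may move $C_m$ to the set given by Lemma 4.3 for $n=|C_m|$ and $m$. By Lemma 4.2(i), we may then make $A$ faithful while fixing $C_m$. By Lemma 4.2(ii), it suffices to prove the inequality in this position.

Each flat $F_i=\mathrm{cl}(C_i)$ now has rank $s$. For $i\ne j$, the set $C_i\cup C_j$ contains a free $(s+1)$-set, so $d(C_i\cup C_j)>s$. Put $F=F_m$ and $V_i=F\cap F_i$ for $i<m$. The flats $V_i$ have rank less than $s$.

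Let $D$ be a hull of $A$. Form $D'$ from $D$ by deleting the edges that lie in $F$ but in no $V_i$. Then $\delta_{D'}\ge\delta$ on subsets of $D$, so $D'$ is a $t$-system. Choose an embedding $f:D'\to M$ with strong image.

For $i<m$, the strong set $D\cap F_i$ has lost no edges, so it is still strong in $D'$. By Lemma 2.2, the restriction of $f$ to it extends to an automorphism of $M$. Thus $fC_i$ lies in a block. These blocks are distinct, because $d(fC_i\cup fC_j)\ge d(C_i\cup C_j)>s$ and blocks have rank at most $s$. By induction,
$$d(fA)\le|A|-\sum_{i<m}(|C_i|-s).\tag{5}$$

Now let $A\subseteq X\subseteq D$. Lemma 4.3 gives $\delta_{D'}(X\cap F)\ge|C_m|$. All deleted edges lie in $F$, so by submodularity,
$$\begin{aligned}\delta_{D'}(X)&=\delta_{D'}(X\cap F)+\delta(X)-\delta(X\cap F)\\&\ge|C_m|+\delta(X\cup(D\cap F))-\delta(D\cap F)\\&\ge|C_m|+d(A)-s.\end{aligned}$$
Hence $d(fA)\ge d(A)+|C_m|-s$. Combine this with (5). ∎

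**Proof of Theorem 1.1(b).** Let $\Sigma$ be the set $M$ with the blocks as cliques. By Proposition 4.4 and $H$-invariance, $\delta_\Sigma(A)\ge d(hA)$ for all finite $A$ and all $h\in H$. So $\delta_\Sigma(A)$ is at least the size of any free subset of $A$. It follows that $\Sigma$ is a geometric $s$-system of rank $\kappa$.

Any $s$ points lie in a block of cardinality $\kappa$. Blocks have rank at most $s$ in $M$, and realisations of $W$ lie in blocks. By Lemma 4.2, every finite set has a well placed $H$-translate. Since $H$ preserves $\Sigma$, Lemma 3.2 gives (R) for all detached extensions.

By Lemma 2.3, $\Sigma$ is rich, so $\Sigma\cong\mathbb S_s$. Thus $H$ lies in $\mathrm{Aut}(\Sigma)$, which is a conjugate of $G_s$. ∎

## 5. Raising the degree of transitivity

We now construct a $G_t$-invariant rich geometric $(t+1)$-system. For this we need a witness that can be detected using only the lines, and whose copies overlap very little.

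### The witness $\Gamma$

Put $N=(t+1)t^3+1$ and $\ell=2(t+2)(N+1)$. Let $\Theta$ be the graph consisting of two vertices $u,v$ joined by three internally disjoint paths of length $3\ell$. Reading from $u$, colour the edges of the three paths by the words
$$(1,4,2)^\ell,\qquad(2,4,3)^\ell,\qquad(3,4,1)^\ell.$$
Adjacent edges have different colours. Any three edges forming a connected subgraph have three different colours. Every cycle uses all four colours.

Take a set $T=T_0\cup\{y_1,y_2,y_3,y_4\}$ of $t+2$ new points, where $|T_0|=t-2$. Let $\Gamma$ have point set $V(\Theta)\cup T$. For each edge $zz'$ of $\Theta$, of colour $c$, give $\Gamma$ the edge $T_0\cup\{y_c,z,z'\}$.

For a non-empty set $K$ of edges of $\Gamma$, let $c(K)$ and $v(K)$ be the numbers of colours and vertices in the corresponding subgraph of $\Theta$. Put
$$\nu(K)=\Big|\bigcup K\Big|-|K|=t-2+c(K)+v(K)-|K|.$$
If $K$ is not the full edge set, its subgraph has at most one cycle, so $v(K)-|K|$ is the number of its tree components. We obtain
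$$\nu(K)\ \begin{cases}=t&\text{if }|K|=1,\\ \ge t+1&\text{if }|K|=2,\\ \ge t+2&\text{if }|K|\ge3\text{ and }K\text{ is not the full edge set},\\ =t+1&\text{if }K\text{ is the full edge set}.\end{cases}\tag{6}$$
For the third case, a subgraph containing a cycle has four colours. A forest with at least three edges has at least three colours if it is connected, at least two if it has two components, and at least one otherwise.

By (6), $\Gamma$ is a hypergraph $t$-system and is also geometric. The set $T$ contains no edge. So $\Gamma$, with terminals $T$, is a witness of rank $t+1$. Every point lies on at least two edges, and the terminals are exactly the points lying on more than three.

### Copies of $\Gamma$ in $\mathbb S_t$

Consider the bipartite incidence graph of points and lines of $\mathbb S_t$. For a finite subgraph $U$, not necessarily induced, put
$$\Delta(U)=\#\text{points}+t\cdot\#\text{lines}-\#\text{incidences}.$$
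This function is modular on subgraphs. If $X$ is the point set of $U$, then by Lemma 2.1,
$$\Delta(U)\ge\delta_{\mathbb S_t}(X)\ge d(X).\tag{7}$$

Suppose an injection $\Gamma\to M$ sends the edges into pairwise distinct lines. Its image, these lines, and the $t+1$ prescribed incidences for each line form a subgraph, which we call a *copy*. A copy has $\Delta=t+1$, and its terminals are determined by the degrees in the subgraph. The group $G_t$ permutes the copies.

The union of two edges of $\Gamma$ has rank $t+1$ in $\Gamma$. So every realisation of $\Gamma$ is the terminal set of a copy.

**Lemma 5.1.** *(i) If a subgraph $U$ of a copy contains all its terminals, then $\Delta(U)\ge t+1$. If $U$ also omits a line of the copy, then $\Delta(U)\ge t+2$.*

*(ii) No line contains all the terminals of a copy.*

*(iii) Distinct copies share at most two lines.*

*Proof.* Let $U$ be a subgraph of a copy, with point set $X$, whose lines correspond to the edge set $K$. Adding a missing incidence of one of these lines, together with its point if necessary, does not increase $\Delta$. Hence
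$$\Delta(U)\ge\Big|X\cup\bigcup K\Big|-|K|.\tag{8}$$
If $X$ contains the terminals, the right side is at least $t+2+v(K)-|K|$, where $v(\emptyset)=0$. This proves (i).

The points of a copy do not all lie on one line. So by (7), every finite subgraph containing a copy has $\Delta\ge t+1$. It follows that copies are induced subgraphs, that no outside point lies on two lines of a copy, and that no outside line contains more than $t$ of its points. Each line of a copy contains only $t-1$ of its terminals, so (ii) follows.

For two copies $\Gamma_1,\Gamma_2$, modularity gives
$$\Delta(\Gamma_1\cap\Gamma_2)=2(t+1)-\Delta(\Gamma_1\cup\Gamma_2)\le t+1.$$
If they share three lines, (6) and (8) force them to share all their lines. Each point of either copy lies on two of these lines, so it belongs to the other copy. Both copies are induced, so they are equal. ∎

**Lemma 5.2.** *In any non-empty finite family of distinct copies, some copy has a line belonging to no other member.*

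*Proof.* Let the family have $g$ members and union $U$. Give points capacity $1$ and lines capacity $t$. All subgraphs of $U$ have $\Delta\ge0$. By Hall's theorem, we can therefore orient the incidences of $U$ so that the out-degree of each vertex is at most its capacity.

An *exit* of a copy is a vertex of it whose out-degree within that copy is less than its capacity. A copy has at most $\Delta=t+1$ exits. Let $\Xi$ be the set of all exits of members of the family, so $|\Xi|\le(t+1)g$. If a vertex is not in $\Xi$, then every member containing it contains all its outgoing arcs.

A *run* is a directed path with six vertices lying in some member. It contains three lines, so by Lemma 5.1(iii) it lies in only one member. Suppose that some run avoids $\Xi$. Any member containing its first line then contains all three of its lines. So that line belongs to only one member, and we are done.

Suppose instead that every run meets $\Xi$. In each member, one of the three paths of $\Theta$ gives a path with $6\ell$ incidences. An interior vertex of this path that is not an exit has an outgoing arc along the path. For a point, this holds because it has degree two in the copy. For a line, it holds because $t$ of its $t+1$ incidences are outgoing.

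The path thus has at most $t+1$ interior sinks, and splits into at most $2(t+2)$ directed paths. One of these has at least $6\ell/(2(t+2))=6(N+1)$ arcs. Its first $6N$ vertices include at least $N$ vertices of $\Xi$, and each of those begins a run.

So at least $gN$ distinct runs begin in $\Xi$. The out-degree bounds allow at most $t^3$ runs to begin at any vertex. Hence $gN\le(t+1)g\,t^3$, contrary to the choice of $N$. ∎

### The new system

For the rest of the paper put $s=t+1$. Let $\mathbb Y$ be the set $M$ whose cliques are the lines and the terminal sets of copies, with $\delta_{\mathbb Y}$ computed using the parameter $s$. This structure is $G_t$-invariant.

**Lemma 5.3.** *We have $\delta_{\mathbb Y}\ge d$, and $\mathbb Y$ is an $s$-system.*

*Proof.* Let $A$ be finite. Choose one copy for each of the $g$ terminal sets contained in $A$. By repeated use of Lemma 5.2, list these copies as $\Gamma_1,\dots,\Gamma_g$ so that $\Gamma_i$ has a line $L_i$ belonging to no earlier copy. The lines $L_i$ are distinct.

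Let $\mathcal L$ be the set of lines with more than $t$ points in $A$, and let $U_0$ be the induced incidence graph on $A\cup\mathcal L$. Then
$$\Delta(U_0)=|A|-\sum_{L\in\mathcal L}(|L\cap A|-t)=\delta_{\mathbb Y}(A)+g-|\mathcal L|.$$
Put $U_i=U_{i-1}\cup\Gamma_i$. The subgraph $\Gamma_i\cap U_{i-1}$ contains the terminals of $\Gamma_i$, so Lemma 5.1(i) gives
$$\Delta(U_i)-\Delta(U_{i-1})=t+1-\Delta(\Gamma_i\cap U_{i-1})\le0.$$
The inequality is strict if $L_i\notin\mathcal L$, which happens for at least $g-|\mathcal L|$ indices. By (7), $d(A)\le\Delta(U_g)\le\delta_{\mathbb Y}(A)$.

It remains to check that $\delta_{\mathbb Y}(A)\ge s$ when $|A|>s$. If $A$ lies on a line, then $\delta_{\mathbb Y}(A)=s$ by Lemma 5.1(ii). Otherwise $\delta_{\mathbb Y}(A)\ge d(A)\ge s$. ∎

**Proof of Theorem 1.1(c).** Put $\Sigma=\widehat{\mathbb Y}$. By Lemmas 2.1 and 5.3, this is a $G_t$-invariant geometric $s$-system of rank $\kappa$. We show that it is rich.

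An $s$-set either lies on a line, or is independent in $M$ and so lies in $\kappa$ realisations of $\Gamma$. In both cases it lies in a clique of $\Sigma$ of cardinality $\kappa$. By Lemma 2.3, it remains to prove (R) for a finite $A\le\Sigma$, a detached extension $A\le B$, and a small set $Z$.

Let $A^*$ be a hull of $A$ in $\mathbb Y$. Apply Lemma 3.1 with the witness $\Gamma$, placing $B\setminus A$ outside $Z\cup A^*$.

*Step 1: every $e\in\mathcal E$ is a clique of $\mathbb Y$.* By Lemma 3.1, it suffices to show that $d(X\cap A)+\eta(X)\ge s$ whenever $e\subseteq X\subseteq B$. There are three cases.

* If $d(X\cap A)\ge s$, use $\eta(X)\ge0$.
* If $|X\cap A|\le t$, then $d(X\cap A)=\delta_B(X\cap A)$. By (3), the sum is at least $\delta_B(X)\ge s$.
* Otherwise $X\cap A$ has at least $s$ points and rank $t$. It lies on a line, hence in a clique of $\Sigma$, so $\delta_B(X\cap A)=s$. Since the extension is detached and $X\not\subseteq A$, the set $X$ lies in no clique of $B$. Thus $\delta_B(X)\ge s+1$. By (3), $\eta(X)\ge1$, and the sum is at least $t+1=s$.

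The members of $\mathcal E$ arising from a clique $C\not\subseteq A$ of $B$ all contain $b(C)$. So $C$ has rank $s$ in $\mathbb Y$. Hence every clique of $B$ lies in a clique of $\Sigma$.

*Step 2: there are no unwanted cliques.* By Step 1 and (3),
$$\delta_{\mathbb Y}(A^*\cup B)\le\delta_{\mathbb Y}(A^*)+\eta(B)=\delta_{\mathbb Y}(A^*).$$
Since $A^*$ is strong in $\mathbb Y$, equality holds. So $A^*\cup B$ is strong in $\mathbb Y$, and the only cliques of its induced system that meet $B\setminus A$ are the members of $\mathcal E$.

By the definition of $\widehat{\mathbb Y}$, every $A'\subseteq A$ satisfies $d_{\mathbb Y}(A')\ge\min(\delta_B(A'),s+1)$. Hence, for $X\subseteq A^*\cup B$,
$$\delta_{\mathbb Y}(X)=\delta_{\mathbb Y}(X\cap A^*)+\eta(X\cap B)\ge d_{\mathbb Y}(X\cap A)+\eta(X\cap B)\ge\min(\delta_B(X\cap B),s+1),$$
where the last step uses (3). An $(s+1)$-subset of $B$ lying in no clique of $B$ therefore has rank $s+1$ in $\mathbb Y$. So it lies in no clique of $\Sigma$.

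Thus $B$ is embedded in $\Sigma$, and $\Sigma$ is rich. It follows that $\Sigma\cong\mathbb S_{t+1}$. So $G_t$ lies in $\mathrm{Aut}(\Sigma)$, which is a conjugate of $G_{t+1}$. ∎

This completes the proof of Theorem 1.1 and Corollary 1.2.

## References

[AK] L. Agarwal and M. Kompatscher, *$2^{\aleph_0}$ pairwise nonisomorphic maximal-closed subgroups of $\mathrm{Sym}(\mathbb N)$ via the classification of the reducts of the Henson digraphs*, J. Symb. Log. 83 (2018), 395–415.

[BM] M. Bodirsky and D. Macpherson, *Reducts of structures and maximal-closed permutation groups*, J. Symb. Log. 81 (2016), 1087–1114.

[BR] F. Bogomolov and M. Rovinsky, *Collineation group as a subgroup of the symmetric group*, Cent. Eur. J. Math. 11 (2013), 17–26.

[BST] J. Baumgartner, S. Shelah and S. Thomas, *Maximal subgroups of infinite symmetric groups*, Notre Dame J. Formal Logic 34 (1993), 1–11.

[Ev] D. M. Evans, *Trivial stable structures with non-trivial reducts*, J. London Math. Soc. (2) 72 (2005), 351–363.

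[HM1] A. Hasson and O. Mermelstein, *On reducts of Hrushovski's construction – the non-collapsed case*, arXiv:1305.2155.

[HM2] A. Hasson and O. Mermelstein, *Reducts of Hrushovski's constructions of a higher geometrical arity*, arXiv:1709.07209.

[Hr] E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993), 147–166.

[KS] I. Kaplan and P. Simon, *The affine and projective groups are maximal*, Trans. Amer. Math. Soc. 368 (2016), 5229–5245.

[Me] O. Mermelstein, *An ab initio construction of a geometry*, arXiv:1709.07353.

[MN] H. D. Macpherson and P. M. Neumann, *Subgroups of infinite symmetric groups*, J. London Math. Soc. (2) 42 (1990), 64–84.

[MP] H. D. Macpherson and C. E. Praeger, *Maximal subgroups of infinite symmetric groups*, J. London Math. Soc. (2) 42 (1990), 85–92.
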